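\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lm}{\lambda}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Greedy growth of Young diagrams]{Greedy growth of Young diagrams and the maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Duzhin and Vasilyev that any two greedy sequences of Young diagrams merge, and we show that a greedy diagram with $n$ boxes has the maximal dimension up to a factor $\exp O(n^{1/3}\ln^3n)$. The estimate comes from a comparison of the greedy growth with a self-similar family of continual diagrams. We also prove the conjecture of Duzhin and Smirnov-Maltsev that the diagrams of maximal dimension are almost symmetric.
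\end{abstract}

\maketitle

\section{Introduction}

The search for the largest irreducible representation of the symmetric group $S(n)$ goes back to Bivins, Metropolis, Stein and Wells \cite{bmsw}. Vershik and Kerov \cite{vk85} proved that the logarithm of its dimension falls short of $\ln\sqrt{n!}$ by a quantity of order $\sqrt n$, and Aggarwal and Elboim \cite{ae} recently showed that this quantity is asymptotic to a constant multiple of $\sqrt n$. Numerical work on very large diagrams relies on the greedy algorithm, which always adds the box that makes the dimension as large as possible \cite{vd,dv,ds}.

The aim of this paper is to analyse the greedy algorithm rigorously. We show that it forgets its initial diagram after finitely many steps, and that it attains the constant of Aggarwal and Elboim. We also establish the symmetry property of the maximal diagrams that has been used to narrow the search for them.

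\subsection{Background and earlier work}

\subsubsection{The maximal dimension}
Let $\lm$ be a Young diagram with $|\lm|=n$ boxes, and let $H(\lm)$ be the product of its hook lengths. The corresponding representation has dimension $\dim\lm=n!/H(\lm)$. Put
$$
d_n=\max_{|\lm|=n}\dim\lm,\qquad c(\lm)=-\frac1{\sqrt n}\ln\frac{\dim\lm}{\sqrt{n!}} .
$$
The number $c(\lm)$ is called the normalized dimension. Diagrams with bounded $c(\lm)$, scaled down by $\sqrt n$, converge uniformly as $n\to\infty$ to the curve
$$
\Omega(x)=\begin{cases}\frac2\pi\left(x\arcsin\frac x2+\sqrt{4-x^2}\right),&|x|\le2,\\ |x|,&|x|\ge2,\end{cases}
$$
see Logan and Shepp \cite{ls}, and Vershik and Kerov \cite{vk85}. By \cite[Theorem 1]{ae} there is a constant $\mathfrak d>0$ such that
\begin{equation}\label{AE}
-\frac1{\sqrt n}\ln\frac{d_n}{\sqrt{n!}}=\mathfrak d+O\Bigl(\frac1{\ln n}\Bigr).
\end{equation}

\subsubsection{Greedy sequences}
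A box $b\notin\lm$ is \emph{addable} to $\lm$ if $\lm\cup b$ is a diagram. The Plancherel growth process adds it with probability
\begin{equation}\label{pdef}
p(\lm,b)=\frac{H(\lm)}{H(\lm\cup b)}=\frac{\dim(\lm\cup b)}{(|\lm|+1)\dim\lm}.
\end{equation}
A \emph{greedy sequence} is an infinite sequence $\lm_{n_0},\lm_{n_0+1},\ldots$, with $|\lm_n|=n$, in which $\lm_{n+1}$ is obtained from $\lm_n$ by adding a box with the largest value of $p(\lm_n,b)$. The initial diagram is arbitrary. The same definition applies to the Schur graph, whose vertices are the shifted diagrams of strict partitions; there $\dim\lm$ is the number of standard shifted tableaux.

On the basis of experiments, Duzhin and Vasilyev \cite[Section 2]{dv} (see also \cite{vd}) formulated the \emph{merging conjecture}: in each of the two graphs, any two greedy sequences differ in only finitely many terms. They studied these sequences as a way to reach the asymptotics of the maximal dimension. For the Young graph they estimated the limit of $c(\lm_n)$ as $0.700281$, and noted that its existence was unproved. A greedy diagram need not be maximal, and the sequence that starts at the root fails already at $n=15$ \cite{ds}. Counting the addable boxes gives $\dim\lm_n\ge d_ne^{-O(n)}$, and we know of no better estimate in the literature. This is too weak even to identify the limit shape.

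\subsubsection{Transition probabilities and continual diagrams}
Draw $\lm$ as the graph of a function with slopes $\pm1$, with local minima $x_i$ and local maxima $y_j$. Kerov \cite{k93} showed that the box attached at the minimum $x_k$ has probability
\begin{equation}\label{kerov}
p(\lm,b)=\frac{\prod_j|x_k-y_j|}{\prod_{i\ne k}|x_k-x_i|}.
\end{equation}
He extended this formula to continual diagrams by means of the Markov--Krein correspondence. In his differential model of growth \cite{k99} the dilations $r\Omega(x/r)$ form the self-similar solution. The Cauchy transform of the transition measure of $r\Omega(x/r)$ has the constant modulus $1/r$ on $[-2r,2r]$. Our proof uses a perturbation of this family in which the modulus is a prescribed function of the slope.

\subsubsection{Symmetry of the maximal diagrams}
Let $\lm'$ be the conjugate of $\lm$. Duzhin and Smirnov-Maltsev \cite{ds} conjectured that if $\dim\lm=d_n$, then the boxes of $\lm$ outside the symmetric diagram $\lm\cap\lm'$ lie on one side of the diagonal, with at most one in each row and in each column. They proved that the first property follows from the second.

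\subsection{Statement of the results}

\subsubsection{Merging of greedy sequences}
\begin{thm}\label{A}
In the Young graph, and also in the Schur graph, there is an increasing family of diagrams $G_L$, $L>0$, whose union contains every box, with the following property: every greedy sequence passes through each $G_L$ that contains its initial diagram.

Hence any two greedy sequences have infinitely many common terms. If they break ties by the same rule, depending only on the current diagram, they coincide from some term on.
\end{thm}
A convention about ties cannot be avoided, because the conjugate of a greedy sequence in the Young graph is again greedy.

\subsubsection{Asymptotic optimality}
The main result of the paper is the following.
\begin{thm}\label{B}
There is an absolute constant $C$ such that every greedy sequence in the Young graph satisfies, for all sufficiently large $n$,
$$
d_n\exp\bigl(-Cn^{1/3}\ln^3n\bigr)\le\dim\lm_n\le d_n .
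$$
The initial diagram and the choices made at ties are arbitrary.
\end{thm}
Together with (\ref{AE}) and the limit shape theorem quoted above, this gives
\begin{cor}
For every greedy sequence in the Young graph, $c(\lm_n)\to\mathfrak d$, and the diagrams $\lm_n$, scaled down by $\sqrt n$, converge uniformly to $\Omega$.
\end{cor}
The proof of Theorem \ref{B} does not use (\ref{AE}). In Section \ref{S2} we identify $G_L$ as the smallest diagram whose transition probabilities are all at most $1/L$. In Section \ref{S3} we show that the lattice rounding of a suitable convex curve almost minimizes a hook energy. In Sections \ref{S4} and \ref{S5} we construct such a curve whose rounding lies inside $G_L$. The difficulty is that rounding perturbs the transition probabilities, most strongly where the slope is near a fraction with a small denominator. The curve has to compensate for this perturbation.

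We do not know whether the exponent $1/3$ is optimal, and we do not prove Theorem \ref{B} for the Schur graph. We also leave open the hypothesis in \cite{dv} that a greedy sequence of strict diagrams contains infinitely many exact maximizers.

\subsubsection{The structure of the maximal diagrams}
\begin{thm}\label{C}
If $|\lm|=n$ and $\dim\lm=d_n$, then the boxes of $\lm\setminus\lm'$ lie on one side of the main diagonal, and no two of them are in the same row or in the same column.
\end{thm}
The proof is given in Section \ref{S7}, which is independent of the other sections.

Throughout, $X\ll Y$ means that $|X|\le CY$ with an absolute constant $C$, and $X\asymp Y$ means that $X\ll Y\ll X$. We write $\{x\}$ for the fractional part, $\|x\|$ for the distance to the nearest integer, and $x_+=\max(x,0)$.

\section{Stable diagrams}\label{S2}

\subsection{Monotonicity of the transition probabilities}
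In this section the two graphs are treated together. The boxes are the pairs $(i,j)$ with $i,j\ge1$ for the Young graph, and with $1\le i\le j$ for the Schur graph. They are ordered coordinatewise, and a diagram is a finite lower set.

For $c=(i,j)$ let $\Gamma(c)$ consist of the boxes $(i,j')$ with $j'\ge j$, the boxes $(i',j)$ with $i'>i$, and, in the shifted case only, the whole row $j+1$. The hook length of $c\in\lm$ is $h_\lm(c)=|\Gamma(c)\cap\lm|$. In both cases $\dim\lm=|\lm|!/H(\lm)$, where $H(\lm)=\prod_{c\in\lm}h_\lm(c)$; see \cite{mac}. We define $p(\lm,b)$ by (\ref{pdef}).

The sum of $\dim^2\lm$ over the diagrams with $n$ boxes equals $n!$, provided that in the shifted case a diagram with $l$ rows is counted with weight $2^{n-l}$. Therefore
\begin{equation}\label{Hlow}
H(\lm)\ge\sqrt{|\lm|!}\,.
\end{equation}

\begin{lem}\label{mono}
If $\lm\subset\mu$ and $b$ is addable to both, then $p(\lm,b)\le p(\mu,b)$. Moreover, $p(\lm,b)$ has a positive lower bound that depends only on $b$.
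\end{lem}
\begin{proof}
Every box of $\Gamma(c)$ is greater than or equal to $c$. So all boxes $c\ne b$ with $b\in\Gamma(c)$ belong to $\lm$, and $b$ has hook length $1$ in $\lm\cup b$. Hence
$$
p(\lm,b)=\prod_{c\ne b:\ b\in\Gamma(c)}\frac{h_\lm(c)}{h_\lm(c)+1}.
$$
The index set depends only on $b$. Each factor is at least $1/2$ and is nondecreasing in $\lm$.
\end{proof}
For the Young graph this monotonicity is equivalent to the log-supermodularity of $\dim\lm/|\lm|!$, which is due to Bj\"orner \cite{bj}.

\subsection{The smallest stable diagram}
\begin{defn}
Let $L>0$. A diagram $\lm$ is \emph{$L$-stable} if $Lp(\lm,b)\le1$ for every addable box $b$. The \emph{energy} of $\lm$ is $E_L(\lm)=\ln H(\lm)-|\lm|\ln L$.
\end{defn}
By (\ref{pdef}),
\begin{equation}\label{dE}
E_L(\lm\cup b)=E_L(\lm)-\ln\bigl(Lp(\lm,b)\bigr).
\end{equation}
By (\ref{Hlow}), $E_L(\lm)>0=E_L(\emptyset)$ when $|\lm|>eL^2$. Hence $E_L$ attains its minimum, and every minimizer has at most $eL^2$ boxes. By (\ref{dE}) every minimizer is $L$-stable.

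The intersection of two $L$-stable diagrams is $L$-stable. Indeed, a box addable to the intersection is missing from one of the two diagrams. It is then addable to that diagram, and Lemma \ref{mono} applies. Consequently there is a smallest $L$-stable diagram, which we denote by $G_L$.

The next statement is an analogue of the least action principle for sandpiles \cite{flp}.

\begin{prop}\label{least}
Suppose that the initial diagram of a greedy sequence is contained in $G_L$. Then the sequence has an $L$-stable term, the first such term is $G_L$, and $E_L$ decreases at every step up to this term. In particular, $E_L(G_L)\le E_L(\lm)$ for every $\lm\subset G_L$.
\end{prop}
\begin{proof}
Let $\lm_n$ be a proper subset of $G_L$. It is not $L$-stable, so the box $b$ added to it satisfies $Lp(\lm_n,b)>1$, and the energy decreases. If $b$ were not in $G_L$, it would be addable to $G_L$, and Lemma \ref{mono} would give $Lp(G_L,b)>1$. This is impossible, so $\lm_{n+1}\subset G_L$. Since $G_L$ is finite, the sequence reaches it. For the last assertion, start a greedy sequence at $\lm$.
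\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The family $G_L$ is increasing, because an $L$-stable diagram is $L'$-stable for $L'\le L$. Fix a diagram $\mu$. By Lemma \ref{mono}, for large $L$ we have $Lp(\lm,b)>1$ whenever $b\in\mu$ is addable to $\lm$. A minimal box of $\mu\setminus G_L$ would be addable to $G_L$, so $\mu\subset G_L$ for such $L$. The theorem now follows from Proposition \ref{least}.
\end{proof}

From now on we work in the Young graph.

\section{Continual diagrams and the energy}\label{S3}

\subsection{Regular diagrams and their roundings}
We label the box $(i,j)$ by its content $k=j-i$ and its height $v=i+j-1$. Thus $v\ge|k|+1$ and $v\equiv k+1\pmod 2$. The immediate predecessors of $(k,v)$ are those of the points $(k\pm1,v-1)$ that are boxes. The profile of $\lm$ is
$$
\omega_\lm(k)=|k|+2\,\#\{\text{boxes of $\lm$ with content $k$}\},\qquad k\in\Z .
$$

\begin{defn}
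An \emph{angle function} is a smooth odd function $\vp$ on $\R$ such that $\vp(\theta+\pi)=\vp(\theta)+\pi$ and $\frac12\le\vp'\le\frac32$. For $r>0$ let $\tau_r$ be the image of the probability measure $\vp'(\theta)\,d\theta/\pi$ on $(0,\pi)$ under the map $\theta\mapsto2r\cos\theta$. Put
$$
w_r(x)=\int|x-y|\,\tau_r(dy),\qquad V_r(x)=-\int\ln|x-y|\,\tau_r(dy).
$$
We call $w_r$ a \emph{regular diagram}, and $V_r$ its \emph{potential}.
\end{defn}

For $\vp(\theta)=\theta$ we obtain $w_r(x)=r\Omega(x/r)$. In Kerov's terms, $\tau_r$ is the Rayleigh measure of $w_r$, and $e^{V_r}$ is the modulus of the Cauchy transform of its transition measure.

The measure $\tau_r$ is symmetric. So $w_r$ is even, convex and $1$-Lipschitz, it satisfies $|x|\le w_r(x)\le|x|+2r$, and it equals $|x|$ for $|x|\ge2r$. For $x=2r\cos\theta$ with $0<\theta<\pi$ we have
\begin{equation}\label{slope}
w_r'(x)=1-\frac{2\vp(\theta)}\pi,\qquad w_r''(x)=\frac{2\vp'(\theta)}{\pi\sqrt{4r^2-x^2}},\qquad \sin\vp(\theta)\asymp\sin\theta .
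\end{equation}

\begin{lem}\label{potential}
Let $\vp(\theta)=\theta+\sum_{j\ge1}a_j\sin j\theta$, and let $x=r(\zeta+\zeta^{-1})$ be real, with $0<|\zeta|\le1$. Then
$$
V_r(x)=\ln\frac{|\zeta|}r+\sum_{j\ge1}a_j\operatorname{Re}\zeta^j .
$$
\end{lem}
\begin{proof}
We have $|x-2r\cos\theta|=r|\zeta|^{-1}|1-\zeta e^{i\theta}|\,|1-\zeta e^{-i\theta}|$. Hence, in $L^2(0,\pi)$,
$$
-\ln|x-2r\cos\theta|=\ln\frac{|\zeta|}r+2\sum_{j\ge1}\frac{\operatorname{Re}\zeta^j}j\cos j\theta .
$$
Integrate this against $\bigl(1+\sum_jja_j\cos j\theta\bigr)d\theta/\pi$.
\end{proof}

For a regular diagram $w$ let $D(w)$ be the set of boxes $(k,v)$ with $v\le w(k)$, and let $D^\circ(w)$ be the set of boxes with $v<w(k)$. Both are Young diagrams, because $w$ is $1$-Lipschitz. At integer points
\begin{equation}\label{round}
-1<\omega_{D(w)}-w\le1,\qquad -1\le\omega_{D^\circ(w)}-w<1 .
\end{equation}

\subsection{The energy as a quadratic form}
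Put $\Delta u(k)=u(k+1)+u(k-1)-2u(k)$. If $u(k)=|k|$ for large $|k|$, define
$$
\Phi_u(k)=-\frac12\sum_{j\ne k}\Delta u(j)\ln|j-k|,\qquad k\in\Z .
$$
Formula (\ref{kerov}) says that $\ln p(\lm,b)=\Phi_{\omega_\lm}(k)$ for an addable box $b$ of content $k$. Put
$$
c_1=-\ln2,\qquad c_m=\ln\frac{m^2}{m^2-1}\quad(m\ge2).
$$
Then $\sum_{m\ge1}c_m=0$. For $m\ge2$ the numbers $c_m$ decrease and satisfy $m^{-2}\le c_m\le2m^{-2}$. For a finitely supported function $g$ on $\Z$ put $Q_m(g)=\sum_k(g(k+m)-g(k))^2$.

The following lemma contains a lattice version of the Vershik--Kerov expansion of the hook integral \cite{vk85}.

\begin{lem}\label{quad}
Let $w$ be a regular diagram, and let $g=(\omega_\lm-w)/2$ on $\Z$. For an addable box $b$ of content $k$,
\begin{equation}\label{pg}
\ln p(\lm,b)=\Phi_w(k)+\sum_{m\ge1}c_m\bigl(g(k+m)+g(k-m)\bigr).
\end{equation}
Moreover, with $F=\ln L+\Phi_w+\frac{\ln2}2\Delta w$ and with a constant independent of $\lm$,
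\begin{equation}\label{Eg}
E_L(\lm)=\mathrm{const}+\frac12\sum_{m\ge2}c_mQ_m(g)-\sum_kF(k)g(k).
\end{equation}
\end{lem}
\begin{proof}
Let $l(m)=\ln|m|$ for $m\ne0$, and let $l(0)=0$. Then $\Delta l(0)=0$ and $\Delta l(\pm m)=-c_m$ for $m\ge1$. Summation by parts gives (\ref{pg}).

Adding $b$ increases $g(k)$ by $1$, and so it changes $Q_m(g)$ by
$$
2+4g(k)-2\bigl(g(k+m)+g(k-m)\bigr).
$$
Since $\sum c_m=0$, formula (\ref{pg}) shows that $\frac12\sum_{m\ge1}c_mQ_m(g)$ changes by $\Phi_w(k)-\ln p(\lm,b)$. Since $\Delta\omega_\lm(k)=2$, the change of $Q_1(g)$ is $\Delta w(k)$. Therefore the right side of (\ref{Eg}) changes by $-\ln(Lp(\lm,b))$. By (\ref{dE}) so does the left side.
\end{proof}

\begin{lem}\label{PhiV}
For a regular diagram $w$ with measure $\tau$ and potential $V$,
$$
\Phi_w(k)\ge V(k)-\int_0^1\tau[k-x,k+x]\,\frac{dx}x,\qquad \sum_{k\in\Z}\bigl(\Phi_w(k)-V(k)\bigr)_+\ll1 .
$$
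\end{lem}
\begin{proof}
We have $\Delta w(j)=2\int(1-|y-j|)_+\,\tau(dy)$. Hence $\Phi_w(k)-V(k)=\int\eta(y-k)\,\tau(dy)$, where $\eta(y)$ is $\ln|y|$ minus the piecewise linear interpolation of $l$. For $|y|\le1$ we have $\eta(y)=\ln|y|\le0$. For $|y|\ge1$ we have $0\le\eta(y)\ll y^{-2}$, by the concavity of the logarithm. Both assertions follow.
\end{proof}

\subsection{The energy of a rounded diagram}
\begin{prop}\label{energy}
Let $L\ge3$, let $w=w_r$ be a regular diagram with $r\le L$, and put
\begin{equation}\label{delta}
\delta=\sum_{k\in\Z}\bigl(\ln L+V_r(k)\bigr)_+ .
\end{equation}
If $\mu\supset D(w)$ and $|\mu|\le eL^2$, then
$$
E_L(D(w))-E_L(\mu)\le C\,(L^{1/3}+\delta)^2\ln L,
$$
where $C$ is an absolute constant.
\end{prop}
\begin{proof}
Write $D=D(w)$, $\xi=(\omega_D-w)/2$, $u=(\omega_\mu-\omega_D)/2$, $U=\max u$ and $K=\lceil L^{1/3}\rceil$. The function $u$ is nonnegative, integer-valued and $1$-Lipschitz. By (\ref{Eg}),
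$$
E_L(\mu)-E_L(D)=\frac12\sum_{m\ge2}c_m\bigl(Q_m(\xi+u)-Q_m(\xi)\bigr)-\sum_kF(k)u(k).
$$
Lemma \ref{PhiV} and the identity $\sum_k\Delta w(k)=2$ give $\sum_kF(k)u(k)\le(\delta+O(1))U$.

\emph{The terms with $m\le K$.} Here we use the integrality of the increments, as in Hubbard's argument for one-dimensional lattice gases \cite{hub}. Fix $m$, and put
$$
z_k=\tfrac12\bigl(w(k+m)-w(k)+m\bigr).
$$
Define $q_k$ and $q_k^0$ in the same way, with $\omega_\mu$ and $\omega_D$ in place of $w$. These two numbers are integers. By (\ref{round}), $q_k^0$ equals $\lfloor z_k\rfloor$ or $\lfloor z_k\rfloor+1$. Hence
\begin{align*}
(q_k-z_k)^2-(q^0_k-z_k)^2&=(q_k-\lfloor z_k\rfloor)(q_k-\lfloor z_k\rfloor-1)+(1-2\{z_k\})(q_k-q_k^0)\\
&\ge(1-2\{z_k\})\bigl(u(k+m)-u(k)\bigr).
\end{align*}
By convexity $z_k$ is nondecreasing in $k$. It equals $0$ far to the left and $m$ far to the right. Summing by parts, we find
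\begin{align*}
Q_m(\xi+u)-Q_m(\xi)&\ge2\sum_ku(k)\bigl(\{z_k\}-\{z_{k-m}\}\bigr)\\
&\ge-2U\sum_k\bigl(\lfloor z_k\rfloor-\lfloor z_{k-m}\rfloor\bigr)=-2Um^2 .
\end{align*}
So the terms with $2\le m\le K$ contribute at least $-2KU$.

\emph{The terms with $m>K$.} We have $Q_m(\xi+u)-Q_m(\xi)\ge\frac12Q_m(u)-2Q_m(\xi)$. Also $Q_m(\xi)\ll L$, because $|\xi|\le\frac12$ and $\xi$ is supported in $[-2L,2L]$. These terms therefore contribute at least $S/4-O(L/K)$, where $S=\sum_{m>K}c_mQ_m(u)$.

\emph{A lower bound for $S$.} Let $u(k_0)=U$, and let $A_j$ be the mean of $u$ over
$$
I_j=\{k\in\Z:\ 4^jK\le k-k_0<2\cdot4^jK\},\qquad j\ge0 .
$$
Then $A_0\ge U-2K$. Since $u$ is supported in $[-eL^2,eL^2]$, we have $A_J=0$ for some $1\le J\ll\ln L$. For $x\in I_j$ and $x'\in I_{j+1}$ we have $K<x'-x<8\cdot4^jK$, and so $(|I_j||I_{j+1}|)^{-1}\le16c_{x'-x}$. By Jensen's inequality,
$$
(A_{j+1}-A_j)^2\le16\sum_{x\in I_j}\sum_{x'\in I_{j+1}}c_{x'-x}\bigl(u(x')-u(x)\bigr)^2 .
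$$
Different $j$ involve different pairs $(x,x')$. Hence $(U-2K)_+^2\le16JS$ by the Cauchy--Schwarz inequality.

Put $\beta=2K+\delta+O(1)$. Collecting the estimates, we obtain
$$
E_L(D)-E_L(\mu)\le O(L/K)+\beta U-\frac{(U-2K)_+^2}{64J}\le O(L/K)+2K\beta+16J\beta^2,
$$
which proves the proposition.
\end{proof}

\section{Transition probabilities of rounded diagrams}\label{S4}

\subsection{An estimate from convexity}
Throughout this section $w=w_r$ is a regular diagram with angle function $\vp$, and $b=(k,v)$ is a box with $v=w(k)$. Since $v\ge|k|+1$, we have $r\ge\frac12$ and $k=2r\cos\theta$ for some $\theta\in(0,\pi)$. Since $|w'|<1$ near $k$, we have $w(k\pm1)>v-1$. Thus $b$ is addable to $D^\circ(w)$. We want upper bounds for
$$
\err(b)=V_r(k)-\ln p(D^\circ(w),b).
$$
Put $\psi(y)=\{y\}-\frac12$, and
$$
z(x)=\tfrac12\bigl(w(k+x)-w(k)+x\bigr),\qquad S_m=\psi(-z(m))+\psi(-z(-m)).
$$

\begin{lem}\label{conv}
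We have
\begin{equation}\label{errsum}
\err(b)\le\int_0^1\tau_r[k-x,k+x]\,\frac{dx}x-\sum_{m\ge2}c_mS_m
\end{equation}
and
\begin{equation}\label{Sm}
-S_m\le\min\Bigl(1,\int_0^m\tau_r[k-x,k+x]\,dx\Bigr).
\end{equation}
In particular, $\err(b)\le Cr^{-1/3}$ with an absolute constant $C$.
\end{lem}
\begin{proof}
Let $\omega$ be the profile of $D^\circ(w)$, and let $g=(\omega-w)/2$. For every integer $m$ the number
$$
g(k+m)+z(m)=\tfrac12\bigl(\omega(k+m)-v+m\bigr)
$$
belongs to $\Z+\frac12$. Also $-\frac12\le g<\frac12$ by (\ref{round}). Therefore $g(k+m)=\psi(-z(m))$.

For $m\ge1$ put $Z_m=z(m)+z(-m)=\int_0^m\tau_r[k-x,k+x]\,dx$. Then $Z_m>0$ and $S_m\ge-1$, while $S_m+Z_m$ is an integer. This integer is therefore nonnegative, which proves (\ref{Sm}).

Since $\omega(k\pm1)=v$, we have $S_1=-Z_1<0$, and so $c_1S_1>0$. Now (\ref{errsum}) follows from (\ref{pg}) and Lemma \ref{PhiV}.

Finally, $\tau_r[k-x,k+x]\ll(x/r)^{1/2}$, because the arccosine is H\"older continuous with exponent $1/2$. So the right side of (\ref{errsum}) is at most a constant multiple of
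$$
r^{-1/2}+\sum_{m\ge2}m^{-2}\min(1,m^{3/2}r^{-1/2})\ll r^{-1/3}.\qedhere
$$
\end{proof}

\subsection{An arithmetic estimate}
We need three classical facts. They can be found in \cite[Theorems 2.1, 2.2 and A.6]{gk}.
\begin{itemize}
\item[(i)] (Kusmin--Landau.) If $y'$ is continuous and monotone, and $\|y'\|\ge\gamma>0$ on an interval $I$, then $\sum_{m\in I}e^{2\pi iy(m)}\ll\gamma^{-1}$.
\item[(ii)] (Van der Corput.) If $y$ is of class $C^2$ and $y''\asymp\varkappa>0$ on $I$, then $\sum_{m\in I}e^{2\pi iy(m)}\ll|I|\varkappa^{1/2}+\varkappa^{-1/2}$.
\item[(iii)] (Vaaler.) For $N\ge1$ there is a real trigonometric polynomial $\psi_N\le\psi$ of period $1$ and degree at most $N$. Its constant term is $O(1/N)$, and its $h$-th coefficient is $O(1/|h|)$ for $h\ne0$.
\end{itemize}

From now on $L$ exceeds a large absolute constant, and $\Lambda=\ln L$.

\begin{prop}\label{arith}
Let $L/4\le r\le L$ and $L^{-1/6}\le\sigma\le1$. Put $\alpha=\vp(\theta)$ and $\kappa=1/(L\sigma)$, and suppose that $\sigma/2<\sin\alpha\le\sigma$. There is an absolute constant $C$ such that:
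\begin{itemize}
\item[(a)] $\err(b)\le C\kappa^{1/2}$;
\item[(b)] $\err(b)\le Cs$, provided that $\kappa^{2/3}\Lambda\le s\le\kappa^{1/2}$ and
\begin{equation}\label{dioph}
\Bigl\|\frac{h\alpha}\pi\Bigr\|\ge\frac{\kappa^2\Lambda^2}{hs^3}\qquad\text{for all integers }\ 1\le h\le\frac\kappa{s^2}.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
The distance from $k$ to the points $\pm2r$ is $\asymp L\sigma^2$, and $\kappa^{-2/3}\le L^{-1/9}\cdot L\sigma^2$. So (\ref{slope}) gives
$$
z''(x)\asymp\kappa\quad\text{for }|x|\le\kappa^{-2/3},\qquad z'(0)=\rho:=1-\alpha/\pi .
$$
By Lemma \ref{conv} it follows that, for $1\le K\le\kappa^{-2/3}$,
\begin{equation}\label{cut}
\err(b)\le O(\kappa K)-\sum_{m>K}c_mS_m .
\end{equation}
The choice $K=\kappa^{-1/2}$ and the bound $|S_m|\le1$ prove (a).

To prove (b), put
$$
K=\frac s\kappa,\qquad N=\frac\kappa{s^2},\qquad A=\frac{s^3}{\kappa^2\Lambda^2}.
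$$
Then $1\le K\le1/s\le\kappa^{-2/3}$ and $1\le N\le L$. Condition (\ref{dioph}) says that $\|h\rho\|\ge1/(Ah)$ for $1\le h\le N$.

In (\ref{cut}) the first term is $O(s)$, and so is the sum over $m>1/s$. In the remaining range we replace $\psi$ by $\psi_N$. The constant term of $\psi_N$ contributes $O(1/(NK))=O(s)$. It is therefore enough to prove that, for both signs,
\begin{equation}\label{goal}
\sum_{1\le h\le N}\frac{|T_h|}h\ll s,\qquad\text{where}\quad T_h=\sum_{K<m\le1/s}c_me^{2\pi ihz(\pm m)} .
\end{equation}

Fix $h$, and put $\gamma=\|h\rho\|$. The derivative of $x\mapsto hz(\pm x)$ is monotone, and it differs from $\pm h\rho$ by $O(h\kappa x)$ for $0\le x\le1/s$. Hence it stays at distance at least $\gamma/2$ from $\Z$ as long as $x\le m_h$, for some $m_h\asymp\gamma/(h\kappa)$. By (i) and partial summation, the terms of $T_h$ with $m\le m_h$ contribute $O(\gamma^{-1}K^{-2})$.

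We split the other terms into dyadic ranges $x<m\le2x$ with $x\ge m_h$. By (ii) and partial summation, one range contributes $O\bigl(x^{-1}(h\kappa)^{1/2}+x^{-2}(h\kappa)^{-1/2}\bigr)$. Summing over the ranges gives
$$
T_h\ll\frac1{K^2\|h\rho\|}+\frac{(h\kappa)^{3/2}}{\|h\rho\|^2}.
$$

Now let $h\le N$ run over a range $P\le h<2P$. Modulo $1$, the points $h\rho$ are at distance at least $1/(AP)$ from each other, and at least $1/(2AP)$ from zero. Over this range we thus have
$$
\sum\|h\rho\|^{-1}\ll AP\Lambda,\qquad\sum\|h\rho\|^{-2}\ll A^2P^2 .
$$
Summation over $P=1,2,4,\ldots$ yields
$$
\sum_{1\le h\le N}\frac{|T_h|}h\ll\frac{A\Lambda^2}{K^2}+\kappa^{3/2}A^2N^{5/2}=s+\frac s{\Lambda^4}.
$$
This is (\ref{goal}).
\end{proof}

\section{A self-similar barrier}\label{S5}

\subsection{A majorant of the error}
Put $\varepsilon=c_0/\Lambda$, where $c_0>0$ is a small absolute constant to be fixed in the proof of Lemma \ref{theo}.

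\begin{lem}\label{major}
There is an even, $\pi$-periodic, $\varepsilon$-Lipschitz function $\chi\ge0$ such that
\begin{equation}\label{chi}
\max\chi\ll L^{-1/3},\qquad\int_0^\pi\chi(\alpha)\sin\alpha\,d\alpha\ll L^{-2/3}\Lambda,
\end{equation}
and such that the following holds. For every angle function $\vp$, every $r\in[L/4,L]$, and every box $b=(k,v)$ with $v=w_r(k)$ and $k=2r\cos\theta$, $0<\theta<\pi$,
\begin{equation}\label{dom}
\err(b)\le\chi(\vp(\theta))-L^{-2/3}.
\end{equation}
\end{lem}
\begin{proof}
Let $\sigma$ run over the numbers $1,\frac12,\frac14,\ldots$ that are at least $L^{-1/6}$. Put $\kappa=1/(L\sigma)$ and $s_\sigma=\kappa^{2/3}\Lambda$. For each $\sigma$ let $s$ run over the numbers $s_\sigma,2s_\sigma,4s_\sigma,\ldots$ that do not exceed $\kappa^{1/2}$. Since $L$ is large, $s_\sigma$ is one of them. Define
\begin{gather*}
B_*=\{\alpha:\ |\sin\alpha|\le L^{-1/6}\},\qquad B_\sigma=\{\alpha:\ \sigma/2<|\sin\alpha|\le\sigma\},\\
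B_{\sigma,s}=\{\alpha\in B_\sigma:\ \text{(\ref{dioph}) fails}\}.
\end{gather*}
These sets are symmetric and $\pi$-periodic, and $B_*$ together with the $B_\sigma$ covers $\R$. Consider the following pairs $(B,a)$, omitting those with empty $B$:
$$
(B_*,L^{-1/3}),\qquad(B_\sigma,s_\sigma),\qquad(B_{\sigma,s},s).
$$
In all of them $L^{-2/3}\le a\le L^{-1/3}$.

We claim that there is an absolute constant $C_1$ such that $\err(b)\le C_1a$ for some pair $(B,a)$ with $\alpha=\vp(\theta)\in B$. If $\alpha\in B_*$, this follows from Lemma \ref{conv}. If $\alpha\in B_\sigma\setminus B_{\sigma,s_\sigma}$, it follows from Proposition \ref{arith}(b). Otherwise take the largest $s$ with $\alpha\in B_{\sigma,s}$. Then either $2s>\kappa^{1/2}$ and Proposition \ref{arith}(a) applies, or Proposition \ref{arith}(b) applies with $2s$. This proves the claim.

Define
$$
\chi(\alpha)=\max_{(B,a)}\bigl((C_1+1)a-\varepsilon\dist(\alpha,B)\bigr)_+ .
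$$
Everything except the bound for the integral is now clear.

To estimate the integral, replace the maximum by a sum. The term attached to $(B,a)$ is $O(a)$. It vanishes outside a neighbourhood of $B$ of radius $O(a\Lambda)=o(L^{-1/6})$. So $B_*$ contributes $O(L^{-2/3})$, and $B_\sigma$ contributes $O(\sigma s_\sigma)$.

With $A$ and $N$ as in the proof of Proposition \ref{arith}, one period of $B_{\sigma,s}$ is covered by the intervals of radius $\pi/(Ah^2)$ about the points $\pi j/h$, where $0\le j\le h$ and $1\le h\le N$. There are $O(N^2)$ such intervals, and their total length is $O(\Lambda/A)$. Hence $B_{\sigma,s}$ contributes
$$
\ll\sigma s\Bigl(\frac\Lambda A+N^2s\Lambda\Bigr)\ll\frac{\sigma\kappa^2\Lambda^3}{s^2}.
$$
The sum of these bounds over $s$ is $O(\sigma\kappa^2\Lambda^3s_\sigma^{-2})=O(\sigma s_\sigma)$. Finally,
$$
\sum_\sigma\sigma s_\sigma=L^{-2/3}\Lambda\sum_\sigma\sigma^{1/3}\ll L^{-2/3}\Lambda.\qedhere
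$$
\end{proof}

\subsection{A regular diagram with prescribed potential}
The error depends on the slope of the diagram, and the slope in turn depends on the potential. To match them we solve a smoothed version of Theodorsen's equation from the theory of conformal mapping (see \cite{gaier}).

\begin{lem}\label{theo}
Let $\chi$ be the function from Lemma \ref{major}. There is a smooth function $f(\theta)=\sum_{j\ge0}a_j\cos j\theta$ such that $\vp(\theta)=\theta+\sum_{j\ge1}a_j\sin j\theta$ is an angle function and
$$
0\le f\le\max\chi,\qquad|f'|\le1,\qquad|f-\chi\circ\vp|\le L^{-1}.
$$
\end{lem}
\begin{proof}
Let $P$ and $\widetilde P$ be the Poisson kernel and the conjugate Poisson kernel of the circle at radius $1-L^{-2}$. With respect to the normalized measure,
$$
P\ge0,\qquad\|P\|_1=1,\qquad\|\widetilde P\|_1\ll\Lambda,\qquad\int_{-\pi}^\pi|\theta|P(\theta)\,d\theta\ll L^{-2}\Lambda .
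$$
Fix $c_0$ so that $\varepsilon\le\frac13$ and $\varepsilon\|\widetilde P\|_1\le\frac13$.

Let $\tilde f$ denote the conjugate function of $f$. The map
$$
f\longmapsto P*\chi\bigl(\theta+\tilde f(\theta)\bigr)
$$
preserves the space of real, even, $\pi$-periodic functions in $L^2$. It is a contraction there, because conjugation and convolution with $P$ have norm at most $1$, and $\chi$ is $\varepsilon$-Lipschitz. Let $f$ be the fixed point. It is smooth, and $0\le f\le\max\chi$.

Put $\vp(\theta)=\theta+\tilde f(\theta)$ and $X=\|\tilde f'\|_\infty$. The function $\chi\circ\vp$ has Lipschitz constant at most $\varepsilon(1+X)$, and $\tilde f=\widetilde P*(\chi\circ\vp)$. Therefore $X\le(1+X)/3$, that is, $X\le\frac12$. Since $\tilde f$ is odd and $\pi$-periodic, $\vp$ is an angle function. The remaining two bounds follow because $f=P*(\chi\circ\vp)$ and $\chi\circ\vp$ is $\frac32\varepsilon$-Lipschitz.
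\end{proof}

\subsection{Comparison with a stable diagram}
\begin{prop}\label{barrier}
For all sufficiently large $L$ there is a regular diagram $w_\ell$, with $L/2\le\ell\le L$, such that $D(w_\ell)\subset G_L$ and the quantity (\ref{delta}) satisfies $\delta\ll L^{1/3}\ln L$.
\end{prop}
\begin{proof}
Take $f$ and $\vp$ from Lemma \ref{theo}, and put $\ell=Le^{-a_0}$. Since $0\le a_0\ll L^{-1/3}$, we have $L/2\le\ell\le L$. Lemma \ref{potential} gives
\begin{equation}\label{force}
\ln L+V_r(2r\cos\theta)=\ln\frac\ell r+f(\theta)\qquad\text{for all }r>0 .
\end{equation}

\emph{Step 1.} Let $0<r\le\ell$, and let $b=(k,v)$ be a box with $v=w_r(k)$ and $k=2r\cos\theta$. We show that
\begin{equation}\label{push}
Lp(D^\circ(w_r),b)>1 .
\end{equation}
By (\ref{force}), the logarithm of the left side equals $\ln(\ell/r)+f(\theta)-\err(b)$.

If $r\ge\ell/2$, this is at least $L^{-2/3}-L^{-1}>0$, by (\ref{dom}) and Lemma \ref{theo}.

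If $r<\ell/2$, it is at least $\ln(\ell/r)-Cr^{-1/3}$, by Lemma \ref{conv}. For $r\le\sqrt L$ this is positive, because $r\ge\frac12$ and the logarithm is large. For $r>\sqrt L$ it is positive, because $Cr^{-1/3}<\ln2$.

\emph{Step 2.} For fixed $k$, the function
$$
r\longmapsto w_r(k)=\frac1\pi\int_0^\pi|k-2r\cos\theta|\,\vp'(\theta)\,d\theta
$$
is convex and even on $\R$, and it equals $|k|$ at $r=0$. So it is continuous and nondecreasing for $r\ge0$. For $b=(k,v)\in D(w_\ell)$ let $r(b)\in(0,\ell]$ be the least $r$ with $w_r(k)=v$.

Suppose that $D(w_\ell)\not\subset G_L$. Choose $b\in D(w_\ell)\setminus G_L$ with the least value of $r=r(b)$. Every box $b'$ of $D^\circ(w_r)$ lies in $D(w_\ell)$ and has $r(b')<r$. Hence $D^\circ(w_r)\subset G_L$. The box $b$ is addable to $D^\circ(w_r)$ and does not belong to $G_L$, so it is addable to $G_L$. By Lemma \ref{mono} and (\ref{push}) we get $Lp(G_L,b)>1$, which contradicts stability. Thus $D(w_\ell)\subset G_L$.

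\emph{Step 3.} It remains to estimate $\delta$. On $[-2\ell,2\ell]$ the function $\ln L+V_\ell$ equals $f(\theta)$. It is nonnegative and bounded, and its total variation is at most $\pi$. By Lemma \ref{theo}, (\ref{slope}) and (\ref{chi}), its sum over the integer points of this interval is
$$
\ll1+L\int_0^\pi f(\theta)\sin\theta\,d\theta\ll1+L\int_0^\pi\chi(\alpha)\sin\alpha\,d\alpha\ll L^{1/3}\Lambda .
$$
Now let $|k|=2\ell\cosh y$ with $y>0$. By Lemma \ref{potential}, $\ln L+V_\ell(k)$ equals $-y$ plus the value of the harmonic extension of $f$ at $\pm e^{-y}$. So it is at most $\max f-y$. This is $O(L^{-1/3})$ when it is positive, and it is positive only if $|k|-2\ell\ll L^{1/3}$. These points contribute $O(1)$.
\end{proof}

\section{The asymptotics of greedy sequences}

\subsection{The dimension}
\begin{proof}[Proof of Theorem \ref{B}]
Let $p_j$ be the probability (\ref{pdef}) of the step from $\lm_j$ to $\lm_{j+1}$. For a given $n$ put
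$$
L=\max_{n_0\le j\le n}\frac1{p_j}.
$$
A diagram with $j$ boxes has at most $\sqrt{2j}+1$ addable boxes, and their probabilities add up to $1$. Hence $L\le\sqrt{2n}+1$. On the other hand, (\ref{Hlow}) gives
$$
L^{\,n+1-n_0}\ge\prod_{j=n_0}^n\frac1{p_j}=\frac{H(\lm_{n+1})}{H(\lm_{n_0})}\ge\frac{\sqrt{(n+1)!}}{H(\lm_{n_0})},
$$
so $L\to\infty$ as $n\to\infty$. Thus, for large $n$, we have $\lm_{n_0}\subset G_L$, and Proposition \ref{barrier} applies.

Some $j\le n$ satisfies $Lp_j=1$, and then $\lm_j$ is $L$-stable. By Proposition \ref{least}, the diagram $G_L$ occurs among $\lm_{n_0},\ldots,\lm_n$. Since $Lp_j\ge1$ for all $j\le n$, the energy $E_L$ does not increase along these diagrams. Hence $E_L(\lm_n)\le E_L(G_L)$.

Let $D=D(w_\ell)$ be the diagram from Proposition \ref{barrier}. It lies in $G_L$, so $E_L(G_L)\le E_L(D)$ by Proposition \ref{least}.

Let $M$ minimize $E_L$ over all diagrams. It is $L$-stable, so $M\supset G_L\supset D$, and $|M|\le eL^2$. Proposition \ref{energy} now gives
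$$
E_L(\lm_n)-E_L(M)\le E_L(D)-E_L(M)\ll L^{2/3}\ln^3L .
$$
Finally, let $\nu$ be a diagram with $n$ boxes and $\dim\nu=d_n$. Then
$$
\ln\frac{d_n}{\dim\lm_n}=E_L(\lm_n)-E_L(\nu)\le E_L(\lm_n)-E_L(M)\ll n^{1/3}\ln^3n.\qedhere
$$
\end{proof}

\subsection{The time of merging}
\begin{cor}
All greedy sequences in the Young graph that start inside the $R\times R$ square pass through one and the same diagram with $O(R^2)$ boxes.
\end{cor}
\begin{proof}
We may assume that $R$ is large. Put $L=2\pi R$. The diagram of Proposition \ref{barrier} satisfies $w_\ell\ge w_\ell(0)\ge2\ell/\pi\ge2R$. So the square lies in $G_L$. Moreover $|G_L|\le eL^2$, because $G_L$ is contained in a minimizer of $E_L$. Now apply Proposition \ref{least}.
\end{proof}

\section{Diagrams of maximal dimension}\label{S7}

\subsection{An averaging inequality}
Let $a=(a_1>\dots>a_r)$ and $b=(b_1>\dots>b_r)$ be sequences in an interval $I$ of nonnegative integers. For a positive function $u$ on $I$ put
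$$
W_u(a,b)=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)}\prod_iu(a_i)u(b_i).
$$
The averaging in the next lemma is a one-sided form of the transformation tested numerically in \cite{ds}.

\begin{lem}\label{avg}
Suppose that $u(x+1)/u(x)$ is strictly decreasing. Put $a_i^*=\lceil(a_i+b_i)/2\rceil$ and $b_i^*=\lfloor(a_i+b_i)/2\rfloor$. Then $a^*$ and $b^*$ are strictly decreasing sequences in $I$. Moreover $W_u(a^*,b^*)>W_u(a,b)$, unless the differences $a_i-b_i$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$.
\end{lem}
\begin{proof}
Put $s_i=a_i+b_i$ and $t_i=a_i-b_i$. The first assertion holds because $s_i-s_{i+1}\ge2$. We have
$$
W_u(a,b)=\prod_i\frac{u(a_i)u(b_i)}{s_i+1}\prod_{i<j}\frac{(s_i-s_j)^2-(t_i-t_j)^2}{(s_i+s_j+2)^2-(t_i-t_j)^2}.
$$
The transformation keeps each $s_i$, and it replaces $t_i$ by its remainder modulo $2$. So it increases none of the numbers $|t_i|$ and $|t_i-t_j|$. For fixed $s_i$, the product $u(a_i)u(b_i)$ is strictly decreasing in $|t_i|$. Each factor of the second product is positive and strictly decreasing in $|t_i-t_j|$.

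Thus no factor decreases. One of them increases if some $|t_i|\ge2$, or if $t_i=1$ and $t_j=-1$ for some $i$ and $j$.
\end{proof}

\subsection{Rows and columns}
\begin{proof}[Proof of Theorem \ref{C}]
Let $(a\,|\,b)$ be the Frobenius coordinates of $\lm$, so that $n=\sum_i(a_i+b_i+1)$. Giambelli's formula and the Cauchy determinant (see \cite{mac}) give the classical identity
$$
1/H(\lm)=W_u(a,b),\qquad u(x)=1/x!\,.
$$
The diagram $(a^*\,|\,b^*)$ also has $n$ boxes. By Lemma \ref{avg} and the maximality of $\lm$ we may assume, after conjugation, that $a_i-b_i\in\{0,1\}$ for all $i$. Then $\lm\cap\lm'=(b\,|\,b)$, and $\lm\setminus\lm'$ consists of the last boxes of the rows $i$ with $a_i=b_i+1$. These boxes lie on one side of the diagonal, in different rows.

To treat the columns we pass to complements. Take $N>a_1+1$, and let $\bar a$ and $\bar b$ be the complements of $a$ and $b$ in $I=\{0,\ldots,N-1\}$, in decreasing order. Write $\mathcal V(a)=\prod_{i<j}(a_i-a_j)$ and $\Pi(a,b)=\prod_{i,j}(a_i+b_j+1)$. Then
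$$
\mathcal V(a)=\frac{\mathcal V(I)\,\mathcal V(\bar a)}{\prod_{x\in\bar a}x!\,(N-1-x)!},\qquad
\Pi(a,b)=\frac{\Pi(I,I)\,\Pi(\bar a,\bar b)}{\prod_{x\in\bar a}\frac{(N+x)!}{x!}\prod_{x\in\bar b}\frac{(N+x)!}{x!}},
$$
and the first formula also holds for $b$. It follows that
$$
1/H(\lm)=C_N\,W_{\bar u}(\bar a,\bar b),\qquad\bar u(x)=\frac{(N+x)!}{x!\,(N-1-x)!},
$$
where $C_N$ depends only on $N$. The same identity holds for every diagram with Frobenius coordinates in $I$.

The ratio $\bar u(x+1)/\bar u(x)=(N^2-(x+1)^2)/(x+1)$ is strictly decreasing. Averaging $\bar a$ and $\bar b$ preserves their length and the sum of all their entries. So the complements of the averaged sequences are again the Frobenius coordinates of a diagram with $n$ boxes. By Lemma \ref{avg} and maximality,
\begin{equation}\label{dual}
|\bar a_j-\bar b_j|\le1\qquad\text{for all }j .
\end{equation}

Suppose that a column contains two boxes of $\lm\setminus\lm'$. Then it contains two such boxes in adjacent rows $i$ and $i+1$. So, for some $x$,
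$$
b_{i+1}=x,\qquad a_{i+1}=b_i=x+1,\qquad a_i=x+2 .
$$
The sequence $a$ has $i$ terms that are at least $x+2$, while $b$ has $i-1$ such terms. Hence $\bar b$ has more such terms than $\bar a$, and $\bar b_j\ge x+2>\bar a_j$ for some $j$. Since $x+1$ belongs to $a$, we get $\bar a_j\le x$. This contradicts (\ref{dual}).
\end{proof}

\end{document}
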